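\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\wk}{\stackrel{*}{\rightharpoonup}}
\def\s{\sigma}\def\a{\alpha}\def\t{\theta}\def\d{\delta}\def\de{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The sharp error in the phase-field approximation of the Steiner problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
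\begin{document}
\maketitle

\begin{abstract}
Chambolle, Ferrari and Merlet approximated the planar branched transport energy with cost $1+\a\t$ per unit length by functionals $\F_\eps$ of Ambrosio--Tortorelli type. We prove that the error on the minimum value is $O(\eps)$, which is optimal, and we compute the term of order $\eps$ in the development by $\Gamma$-convergence. It consists of a constant for each vertex of the optimal tree, an explicit line energy and a nonlocal Dirichlet energy. The results hold for every finite set of terminals, without uniqueness or nondegeneracy assumptions, and for every $\a\ge0$, including the Steiner problem $\a=0$.
\end{abstract}

\section{Introduction}

This paper concerns the accuracy of the phase-field model of Chambolle, Ferrari and Merlet~\cite{CFM} for the Steiner problem and for a related branched transport problem. Their $\Gamma$-convergence theorem identifies the limit energy. It does not estimate the error, and it does not say which network is selected when several are optimal. We address both questions by computing the next term of the development.

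We keep the framework of~\cite{CFM}. Let $\Om\subset\R^2$ be open, bounded and convex, and let $S=\{x_0,\dots,x_N\}\subset\Om$ consist of $N+1\ge2$ points. Let $\rho$ be a standard smooth radial mollifier, with $\{\rho>0\}$ a disc contained in $B_1$, and let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. Given $\eta=\eta(\eps)>0$, a pair $(\s,\phi)\in L^2(\R^2,\R^2)\times H^1_{\rm loc}(\R^2)$ is \emph{admissible} if $\eta\le\phi\le1$, $(\s,\phi)=(0,1)$ outside $\Om$, and
\[
\nb\cdot\s=\Big(N\d_{x_0}-\sum_{i=1}^N\d_{x_i}\Big)*\rho_\eps\quad\text{in }\R^2.
\]
The energy is $+\infty$ on other pairs, and on admissible pairs it is
\[
\F_\eps(\s,\phi)=\int e_\eps\,dx,\qquad e_\eps=\frac{\phi^2|\s|^2}{2\eps}+\frac\eps2|\nb\phi|^2+\frac{(1-\phi)^2}{2\eps}.
\]
As in~\cite{CFM}, we assume that $\a_\eps:=\eta/\eps\to\a\in[0,\infty)$. The $\Gamma$-limit found there is $\int(1+\a\t)\,d\Hh$, on rectifiable flows of multiplicity $\t$.

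The minimizers of this limit are carried by trees. For a continuum $K\supset S$ with intrinsic distance $d_K$, set
\[
L(K)=\sum_{i=1}^Nd_K(x_0,x_i),\qquad E_\a(K)=\Hh(K)+\a L(K),\qquad m(\a)=\min_K E_\a(K).
\]
The minimizers form a finite set $\T_\a$ of polygonal trees (Lemma~\ref{lem:trees}). Each $T\in\T_\a$ carries the flow $\s_T=\t\tau\,\Hh\restr T$, where the unit tangent $\tau$ points away from $x_0$ and $\t$ counts the sinks downstream. Thus $E_\a(T)=\int_T(1+\a\t)\,d\Hh$.

Two more objects are needed. The first is
\[
\D(T)=\inf\Big\{\int_\Om|\nb u|^2\,dx\ :\ u\text{ Lipschitz},\ u=d_T(x_0,\cdot)\text{ on }T\Big\}.
\]
The second is the energy of a vertex. A \emph{star} $V$ is a finite family of distinct half-lines $\R_+\tau_j$, $|\tau_j|=1$, with outgoing fluxes $\vartheta_j\in\mathbf Z\setminus\{0\}$. Each vertex $P$ of $T$ defines a star $V_P$. We write
\[
\t_j=|\vartheta_j|,\quad q_V=\sum_j\vartheta_j,\quad \Theta_V=\sum_j(1+\a\t_j),\quad \s_V=\sum_j\vartheta_j\tau_j\,\Hh\restr\R_+\tau_j ,
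\]
and $\Pi_R=\{y:y\cdot\tau_j<R\text{ for all }j\}$. Let $\mathcal A(V)$ be the set of pairs $(\s,\phi)\in L^2_{\rm loc}\times H^1_{\rm loc}$ on $\R^2$ such that $0\le\phi\le1$, $\phi\s=0$ and $(\s-\s_V*\rho)^\perp=\nb\psi$, where $\psi$ is supported within bounded distance of $V$. The last condition prescribes the divergence of $\s$ and its flux along each arm. Define
\begin{gather*}
G_\a(\s,\phi;A)=\frac12\int_A\a^2|\s|^2+|\nb\phi|^2+(1-\phi)^2\,dy,\\
J_\a(V)=\inf_{(\s,\phi)\in\mathcal A(V)}\ \liminf_{R\to\infty}\big[G_\a(\s,\phi;\Pi_R)-R\,\Theta_V\big].
\end{gather*}
The energy at order $\eps$ is
\begin{equation}\label{eq:W}
W_\a(T)=\sum_{P\text{ vertex of }T}J_\a(V_P)\;-\;\a\int_T(\pi+\a\t)\,d\Hh\;-\;\frac{\a^2}2\,\D(T).
\end{equation}

\begin{theorem}[Expansion of the minimum]\label{thm:main}
\emph{(a)} For every $A>0$ there is $C$ such that, for all small $\eps$ and all $0<\eta\le A\eps$,
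\[
|\min\F_\eps-m(\eta/\eps)|\le C\eps .
\]
\emph{(b)} For every $\a\ge0$, $W_\a$ is finite on $\T_\a$, and if $\a_\eps\to\a$ then
\[
\min\F_\eps=m(\a)+\min_{T\in\T_\a}\big\{(\a_\eps-\a)L(T)+\eps W_\a(T)\big\}+o\big(\eps+|\a_\eps-\a|\big).
\]
\end{theorem}

The order $\eps$ in (a) cannot be improved for any $\a$ (Remark~\ref{rem:sharp}). Part (b) comes from the next three statements. We say that $(\s_\eps,\phi_\eps)$ \emph{concentrates on} $T$ if its energy outside every neighbourhood of $T$ tends to $0$.

\begin{theorem}[$\Gamma$-$\liminf$]\label{thm:inf}
If $(\s_\eps,\phi_\eps)$ concentrates on $T\in\T_\a$ and
\begin{equation}\label{eq:bound}
\F_\eps(\s_\eps,\phi_\eps)\le m(\a_\eps)+C\eps,
\end{equation}
then $\F_\eps(\s_\eps,\phi_\eps)\ge E_{\a_\eps}(T)+\eps W_\a(T)-o(\eps+|\a_\eps-\a|)$.
\end{theorem}

\begin{theorem}[$\Gamma$-$\limsup$]\label{thm:sup}
For every $T\in\T_\a$ there are pairs with $\s_\eps\wk\s_T$, $\phi_\eps\to1$ in $L^1(\Om)$ and $\F_\eps(\s_\eps,\phi_\eps)\le E_{\a_\eps}(T)+\eps W_\a(T)+o(\eps)$.
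\end{theorem}

\begin{theorem}[Equicoercivity]\label{thm:comp}
If $\limsup\F_\eps(\s_\eps,\phi_\eps)\le m(\a)$, then $\phi_\eps\to1$ in $L^1(\Om)$ and a subsequence concentrates on some $T\in\T_\a$. If $\s_\eps$ is bounded in $L^1$, which is automatic for $\a>0$, then $\s_\eps\wk\s_T$ along this subsequence.
\end{theorem}

\begin{corollary}\label{cor}
Let $\eta=\a\eps+\gamma\eps^2+o(\eps^2)$. For the weak-$*$ convergence of $\s$ and the $L^1$ convergence of $\phi$, the functionals $(\F_\eps-m(\a))/\eps$ $\Gamma$-converge to the functional equal to $W_\a(T)+\gamma L(T)$ at $(\s_T,1)$, $T\in\T_\a$, and to $+\infty$ elsewhere. Up to subsequences, minimizers of $\F_\eps$ concentrate on trees which minimize $W_\a+\gamma L$ in $\T_\a$.
\end{corollary}

\begin{remark}
The constant $\pi$ in~\eqref{eq:W} comes from a layer of thickness $\eps\eta$ on both sides of each edge. The last term comes from a flux of order $\eps$ which leaves the tree and travels through $\{\phi\approx1\}$. In particular, for $\a>0$ the selection criterion involves $\Om$, although the limit problem does not. We do not evaluate $J_\a$ in closed form, and the constant in Theorem~\ref{thm:main}(a) is obtained by compactness.
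\end{remark}

The theorem of~\cite{CFM} has been extended to every dimension and codimension in~\cite{CFM2} and to piecewise affine costs in~\cite{FRW}. Other phase-field models for these problems are studied in~\cite{OS,W,BLS,BLM,BOO}. These works concern the limit problem, and we know of no earlier rate of convergence for $\F_\eps$. Developments by $\Gamma$-convergence go back to~\cite{AB}; see~\cite{LM} for the Cahn--Hilliard functional. The splitting into core constants and a Dirichlet energy is reminiscent of~\cite{BBH}. For triple junctions of the Allen--Cahn system, quantitative lower bounds appear in~\cite{AG,SS}, and with a sharp remainder for entire minimizers in~\cite{G}. Our proofs use the Modica--Mortola inequality~\cite{MM}, the stream functions and tubes of~\cite{CFM}, and the idea of~\cite{BLS} of obtaining a continuum from a geodesic distance weighted by $\phi$.

The main difficulty is that a degenerate vertex of $T$ may split into several vertices at scales between $\eps$ and $1$. We follow these splittings until we reach a tree $T_\eps$ which describes the energy at every scale much larger than $\eps$. Along the edges of $T_\eps$ a calibration is accurate up to $o(\eps)$, and its vertices can be blown up at scale $\eps$.

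\medskip
\textbf{Structure of the paper:} Section~\ref{sec:not} contains notation and the calibration inequality. Section~\ref{sec:loc} gives local results at scales larger than $\eps$ and at scale $\eps$. Theorems~\ref{thm:comp} and~\ref{thm:inf} are proved in Section~\ref{sec:inf}, and Theorem~\ref{thm:sup} in Section~\ref{sec:sup}. Section~\ref{sec:min} treats the minimum values.

\section{Notation and Preliminary Results}\label{sec:not}

We write $(a_1,a_2)^\perp=(-a_2,a_1)$, $\nb^\perp u=(\nb u)^\perp$ and $\mu_\eps=e_\eps\,dx$. The index $\eps$ is often omitted, and subsequences are not relabelled. A \emph{scale} is a positive sequence $r=r_\eps$, possibly defined only along a subsequence, and $r\ll r'$ means $r/r'\to0$.

To an edge $e$ with origin $P$, direction $\tau$ and length $|e|\le\infty$ we attach the coordinates $x=P+s\tau+t\tau^\perp$. For $0<s<|e|$ we set $\bar s=\min(s,|e|-s)$, and we define
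\[
Q_e^\kappa=\{0<s<|e|,\ |t|<\kappa\bar s\}.
\]
This is a rhombus, or a cone if $e$ is a half-line.

The \emph{rescaling} at a point $P$ and scale $r$ is $\hat\phi(y)=\phi(P+ry)$, $\hat\s(y)=r\s(P+ry)$ and
\begin{equation}\label{eq:resc}
\hat e(y)=re_\eps(P+ry)=\frac{\hat\phi^2|\hat\s|^2}{2\eps r}+\frac{\eps}{2r}|\nb\hat\phi|^2+\frac r{2\eps}(1-\hat\phi)^2 .
\end{equation}

\subsection{Optimal trees}
A \emph{tree} with terminals $p_0,\dots,p_k$ is a connected finite union of segments, without loops, which meet only at common endpoints. The terminals are vertices, and every other vertex (\emph{branch point}) has degree at least $3$. There are at most $2k$ vertices. The next lemma is classical; see~\cite{V} for more on these networks.

\begin{lemma}\label{lem:trees}
Let $p_0,\dots,p_k$ be distinct, $k\ge1$, and let $\t_1,\dots,\t_k\ge1$. The problem
\begin{equation}\label{eq:c}
c=\min\Big\{\Hh(K)+\a\sum_{j\ge1}\t_jd_K(p_0,p_j)\ :\ K\text{ a continuum containing all }p_j\Big\}
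\end{equation}
has a finite nonempty set of solutions. They are trees contained in the convex hull of the $p_j$.
\end{lemma}
\begin{proof}
A continuum of finite length contains shortest paths from $p_0$ to the $p_j$ whose union has no loop. Passing to this union, straightening its arcs and projecting on the convex hull are operations which strictly lower the cost unless they change nothing. So the problem reduces to minimizing the convex function $\sum_e(1+\a\t_e)|e|$ of the branch points, for finitely many combinatorial types.

By convexity, two solutions of the same type have parallel corresponding edges. If they differ, choose a displaced branch point with at most one displaced neighbour. All its edges but at most one are parallel to the displacement. By the equilibrium condition $\sum(1+\a\t_e)\tau_e=0$ for the outgoing directions, so is the last one. This is impossible for three or more nonoverlapping edges.
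\end{proof}

Since $L(T)\le N\Hh(T)$, the function $m$ is locally Lipschitz on $[0,\infty)$.

\subsection{A pointwise inequality}
Set $\lambda=\a_\eps(1-\eta)$, $g(z)=\lambda+4(z-\eta)$ and
\[
\Phi(z)=\int_\eta^z\Big((1-y)^2-\frac{\eps^2g(y)^2}{y^2}\Big)_+^{1/2}dy,\qquad \eta\le z\le1.
\]
Clearly $0\le\Phi(z)\le z-\eta$ and $0\le\Phi(1)-\Phi(z)\le(1-z)^2/2$.

\begin{lemma}
We have $\Phi(z)=z-z^2/2+O(\eps)$ uniformly in $z$, and
\begin{gather}
e_\eps\ge|\nb\Phi(\phi)|+\big(\lambda+4\Phi(\phi)\big)|\s|-C\eps,\label{eq:cal}\\
2\Phi(1)+\lambda\t=1+\a_\eps\t-\eps\a(\pi+\a\t)+o(\eps)\quad\text{for each }\t.\label{eq:line}
\end{gather}
\end{lemma}
\begin{proof}
Let $b(y)=\eps g(y)/(y(1-y))$. For $\eta\le y\le1/2$ and small $\eps$ we have $b=\eta/y+O(\eps)$. Also $b\le1$, because $y(1-y)-\eta(1-\eta)\ge4\eps(y-\eta)$. Hence $\Phi'^2+\eps^2g^2/y^2\le(1-y)^2+C\eps^2$ on all of $[\eta,1]$. Now~\eqref{eq:cal} follows from
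\[
\Phi'|\nb\phi|+g|\s|\le\frac\eps2|\nb\phi|^2+\frac{\phi^2|\s|^2}{2\eps}+\frac1{2\eps}\Big(\Phi'^2+\frac{\eps^2g^2}{\phi^2}\Big).
\]
Next we integrate the nonnegative function $1-y-\Phi'(y)$. On $[1/2,1]$ it is at most $\min(1-y,C\eps^2/(1-y))$, which contributes $o(\eps)$. On $[\eta,1/2]$ it equals $(1-y)(1-\sqrt{1-b^2})\le b^2$. For fixed $M>1$, the interval $[M\eta,1/2]$ therefore contributes at most $2\eta/M+C\eps^2$, while $[\eta,M\eta]$ contributes $\eta\int_1^M(1-\sqrt{1-x^{-2}})\,dx+o(\eps)$. The last integral tends to $\pi/2-1$ as $M\to\infty$. Thus
\[
2\Phi(1)=(1-\eta)^2-(\pi-2)\eta+o(\eps)=1-\pi\eta+o(\eps),
\]
and the remaining claims follow.
\end{proof}

\section{Local Results}\label{sec:loc}

\subsection{Scales larger than $\eps$}

\begin{lemma}\label{lem:sharp}
Consider pairs with $\phi_\eps$ smooth, rescaled at a scale $\eps\ll r\le1$. Assume that $\hat e\,dy\wk\mu$ and $|\nb\Phi(\hat\phi)|\,dy\wk\mu'$ locally in $\R^2$. Let $O$ be open, bounded and convex with $\mu(\de O)=0$, and let $p_j\in\overline O$, $\t_j$ and $c$ be as in Lemma~\ref{lem:trees}. Assume that $\nu_\eps=\nb\cdot(\hat\s1_O)$ is a measure and that, for every small $h>0$,
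\[
\nu_\eps(B_h(p_j))\to-\t_j\quad(j\ge1),\qquad|\nu_\eps|\Big(\R^2\setminus\bigcup_{j\ge0}B_h(p_j)\Big)\to0 .
\]
Then $\mu(O)\ge c$. In case of equality, there is a solution $K$ of~\eqref{eq:c} such that $\mu(O\setminus K)=0$ and $\Hh\restr K\le\mu'\le\mu$.
\end{lemma}
\begin{proof}
By~\eqref{eq:cal} we may assume that $\lambda|\hat\s|\,dy\wk\mu''$, with $\mu'+\mu''\le\mu$. By~\eqref{eq:resc}, $\hat\phi\hat\s\to0$ and $\Phi(\hat\phi)\to1/2$ in $L^1_{\rm loc}$. Fix a continuous $\chi:\R^2\to[0,1]$ equal to $1$ near $\supp\mu'$.

\textit{Step 1. Construction of paths.} Let $\zeta_h$ be a continuous cut-off function, equal to $0$ on the balls $B_h(p_j)$ and to $1$ outside the balls $B_{2h}(p_j)$. Let $d$ be the geodesic distance from $p_0$ in $\overline O$ for the weight $\zeta_h(\lambda\chi+\hat\phi/h)$. For fixed $h$ it is uniformly bounded, and it is constant on each $B_h(p_j)\cap\overline O$. Hence
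\[
\sum_{j\ge1}\t_jd(p_j)=\int_O\hat\s\cdot\nb d+o(1)\le\int_O\chi\,d\mu''+o(1).
\]
Let $h\to0$ slowly with $\eps$ and choose almost minimizing polygonal paths $\gamma_j$ from $p_0$ to $p_j$. For each ball $B_{2h}(p_i)$ in turn, replace the part of $\gamma_j$ between the first entrance and the last exit by a chord. With $\Gamma_\eps=\bigcup_j\gamma_j$ we obtain
\begin{equation}\label{eq:paths}
\sum_j\t_j\int_{\gamma_j}\lambda\chi\le\int_O\chi\,d\mu''+o(1),\qquad\int_{\Gamma_\eps}\hat\phi\,d\Hh\to0 .
\end{equation}
Up to extraction, $\Gamma_\eps$ converges in the Hausdorff distance to a continuum $K\subset\overline O$ containing the $p_j$.

\textit{Step 2. We have $\Hh\restr K\le\mu'$.} Take orthonormal coordinates and a closed rectangle $I\times[-b,b]$. On a vertical line which meets $\Gamma_\eps$ at a point $z$ of the rectangle,
\[
\int_{-2b}^{2b}|\de_2\Phi(\hat\phi)|\,dy_2\ge\frac1b\int_{b<|y_2|<2b}\Phi(\hat\phi)\,dy_2-2\hat\phi(z).
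\]
Let $\pi_1$ be the first projection. Integrating and using~\eqref{eq:paths}, we get
\begin{equation}\label{eq:proj}
\mu'(I\times[-2b,2b])\ge\limsup\big|\pi_1\big(\Gamma_\eps\cap(I\times[-b,b])\big)\big|.
\end{equation}
For $y\in K$ and small $a$, the set $\Gamma_\eps$ contains an arc in $\overline B_a(y)$ from a point close to $y$ to $\de B_a(y)$. One of its two coordinate projections has length at least $a/2$, so $\mu'(B_{3a}(y))\ge a/2$. Thus $K\subset\supp\mu'$ and $\Hh(K)<\infty$.

A continuum of finite length is rectifiable, and at almost every point its blow-ups converge to a line in the local Hausdorff sense. Take such a point as the origin and this line as the first axis, and fix $\d>0$. For small $a$, and then small $\eps$, the set $\Gamma_\eps\cap[-a,a]^2$ lies in $\{|y_2|\le\d a\}$ and passes within $2\d a$ of every point of $[-a,a]\times\{0\}$. Each of its points is connected inside it to the left or to the right side of the square. Its projection therefore misses at most one interval of $[-a,a]$, of length at most $4\d a$. By~\eqref{eq:proj}, the lower one-dimensional density of $\mu'$ is at least $1$ almost everywhere on $K$. This proves the claim.

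\textit{Step 3. Conclusion.} For small $\eps$, $\chi=1$ on $\Gamma_\eps$. If $\a>0$, the paths have bounded length by~\eqref{eq:paths}, so they subconverge to paths in $K$. For every $\a\ge0$ we obtain
\[
c\le\Hh(K)+\a\sum_j\t_jd_K(p_0,p_j)\le\mu'(K)+\int_O\chi\,d\mu''\le\mu(O).
\]
If $\mu(O)=c$, then $K$ is optimal, $\mu'(O\setminus K)=0$ and $\mu=\mu'+\chi\mu''$ in $O$. The last identity holds for every choice of $\chi$. Hence $\mu\restr O$ is carried by $O\cap\supp\mu'\subset K$.
\end{proof}

\subsection{The energy of a vertex}\label{sec:vertex}

Fix a star $V$ and any $\kappa_0\in(0,1/2]$ for which the cones $Q^{\kappa_0}$ of its arms are disjoint. The set
\[
D=\Pi_1\cap B_{\sqrt{1+\kappa_0^2}}
\]
is convex and contains $B_1$, so its gauge is $1$-Lipschitz. The boundary of $RD$ consists of circular arcs and of one \emph{face} $\{s=R,\ |t|<\kappa_0R\}$ for each arm. The open middle half of a face is its \emph{gate}.

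A \emph{tube} of flux $\pm\t$ along an edge is determined by two $1$-Lipschitz functions $t_-(s)<t_+(s)$ with $|t_\pm|\le\frac23\kappa_0\bar s$. Its \emph{core} is $\{t_-<t<t_+\}$, its width is $w=t_+-t_-$, and it is the pair given by
\[
\s^\perp=\pm\nb v,\qquad v=\t\min\Big\{1,\frac{(t-t_-)_+}w\Big\},\qquad\phi=1-\xi\Big(\frac t{\kappa_0\bar s}\Big)e^{-\dist(t,[t_-,t_+])}.
\]
Here $\xi$ is a fixed even cut-off function, equal to $1$ on $[-\frac56,\frac56]$ and supported in $(-1,1)$. By direct integration, for $\beta\ge0$ and $\bar s\ge1$ the energy $G_\beta$ of the tube per unit length is at most
\begin{equation}\label{eq:tube}
\Big(1+\beta\t+\frac{(w-\beta\t)^2}{2w}\Big)\big(1+|t_-'|^2+|t_+'|^2\big)+Ce^{-c\bar s}.
\end{equation}
The first factor is convex in $w$.

A pair in $\mathcal A(V)$ has \emph{straight ends} if, outside some $RD$, it equals $(0,1)$ off the cones and is in each cone a tube with $t_-$ constant and $w=\a\t_j+e^{-s}$. Such pairs exist, and by~\eqref{eq:tube} they satisfy
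\[
J_\a(V)\le\overline G(\s,\phi):=\limsup_{R\to\infty}\big[G_\a(\s,\phi;RD)-R\Theta_V\big]<\infty .
\]
Until Section~\ref{sec:sup} we allow the value $J_\a(V)=-\infty$.

A \emph{cell} of size $R$ is a pair $(\s,\phi)\in L^2\times H^1$ on $RD$ with $0\le\phi\le1$, $\phi\s=0$ and $\nb\cdot\s=q_V\rho$, whose traces on $\de(RD)$ have the following properties. The trace of $\phi$ is in $H^1$. The normal trace $\s_\nu$ is in $L^2$, satisfies $\phi\s_\nu=0$, vanishes outside the gates and has integral $\vartheta_j$ on the $j$-th gate. The \emph{excess} of the cell is
\[
X=\frac12\int_{\de(RD)}\big(\a^2\s_\nu^2+\phi'^2+(1-\phi)^2\big)\,d\Hh-\Theta_V .
\]

\begin{lemma}\label{lem:cell}
There are $R_0,\d_0,C>0$, depending on $\a$, $V$ and $\kappa_0$, with the following properties.

\emph{(a)} A cell of size $R\ge R_0$ has $X\ge-1/R$. If $\max(X,1/R)\le\d\le\d_0$, the cell extends to a pair with straight ends such that $\overline G\le G_\a(\s,\phi;RD)-R\Theta_V+C\sqrt\d$.

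\emph{(b)} $J_\a(V)$ is the infimum of $\overline G$ over pairs with straight ends.
\end{lemma}
\begin{proof}
(a) Let $I_j$ be the convex hull of the support of $\s_\nu$ in the $j$-th face, and let $w_j$ be its length. The function $\phi$ vanishes at the ends of $I_j$. Let $\phi^*$ be the phase field of the tubes of constant section $I_j$, extended by $1$.

An arc between consecutive intervals has length $l\ge\kappa_0R$. With zero boundary values, the quadratic energy $\frac12\int\phi'^2+(1-\phi)^2$ on this arc has minimum $\tanh(l/2)$, and its minimizer is within $Ce^{-cR}$ of $\phi^*$ in $H^1$. So the arc contributes at least $1+\frac14\|\phi-\phi^*\|_{H^1}^2-Ce^{-cR}$. Supposing for instance $\vartheta_j>0$, the interval $I_j$ contributes exactly
\[
\a\t_j+\frac12\int_{I_j\cap\{\phi=0\}}(\a\s_\nu-1)^2+\frac12\int_{I_j\cap\{\phi>0\}}\phi'^2+(1-\phi)^2 .
\]
Hence $X\ge-1/R$ for large $R$. Under the second assumption, each nonnegative remainder above is at most $2\d$. The last one bounds $\max_{I_j}\phi$, so $\phi\le1/2$ on $I_j$, and then $|I_j\cap\{\phi>0\}|\le C\d$. Therefore
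\[
\|\phi-\phi^*\|^2_{H^1(\de(RD))}\le C\d,\qquad
\a^2\int_{I_j}\Big(\s_\nu-\frac{\t_j}{w_j}\Big)^2+\frac{(w_j-\a\t_j)^2}{w_j}=\int_{I_j}(\a\s_\nu-1)^2\le C\d .
\]
In particular $|w_j-\a\t_j|\le C\sqrt\d$.

Outside $RD$ take tubes with $t_-$ constant, of section $I_j$ for $R\le s\le R+2$, and of width $\a\t_j+e^{-s}$ for $s\ge R+3$. In between let the width be affine. By~\eqref{eq:tube}, these tubes contribute at most $C\d$ to $\overline G$. Two corrections make the traces match.

First, add $(1-\dist(y,RD))_+(\phi-\phi^*)(\pi y)$ to the phase field, where $\pi$ is the nearest point projection on $\overline{RD}$, and truncate to $[0,1]$. Second, in each core replace the stream function by the primitive of $\s_\nu$ for $R\le s\le R+1$, and interpolate affinely in $s$ on $[R+1,R+2]$. In the core the new phase field is $(R+1-s)_+\phi(R,t)$, so the constraint $\phi\s=0$ holds. Both corrections are $O(\sqrt\d)$ in the seminorm given by the quadratic part of $G_\a$. They are supported in a region where the tubes have bounded energy. Thus they cost at most $C\sqrt\d$.

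(b) Let $J'>J_\a(V)$. Since $RD\subset\Pi_R$, there is a pair in $\mathcal A(V)$ for which $H(R)=G_\a(\s,\phi;RD)-R\Theta_V$ satisfies $\liminf H<J'$. For almost every large $R$ its restriction to $RD$ is a cell, and $X\le H'(R)$ by the coarea formula. For $\d>0$, the set where $H<J'$ and $H'<\d$ has positive measure in every half-line. Indeed, otherwise $\min(H,J')$ would eventually increase to $J'$ and stay there. Apply (a) at such a radius and let $\d\to0$.
\end{proof}

A \emph{splitting} of $V$ is a tree $K$ with finitely many edges, among which one half-line of direction $\tau_j$ and outgoing flux $\vartheta_j$ for each arm of $V$, and which carries a flow of divergence $q_V\d_0$. The origin is a terminal if $q_V\neq0$, and there are no other terminals. The number
\[
\Delta(K)=\int_{K\cap RD}(1+\a\t)\,d\Hh-R\Theta_V
\]
does not depend on $R$ when $R$ is large.

\begin{lemma}\label{lem:glue}
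\emph{(a)} Let $T\in\T_\a$ and choose real numbers $J_P>J_\a(V_P)$. If $\Lambda$ is large and $\beta>0$ is close to $\a$, there is a pair with $\phi\s=0$, $\nb\cdot\s=\sum_Pq_{V_P}\rho(\cdot-\Lambda P)$ and
\[
G_\beta(\s,\phi;\R^2)\le\Lambda E_\beta(T)+\sum_PJ_P .
\]
It consists of fixed cells at the vertices of $\Lambda T$ and of tubes along the edges. Beyond a bounded distance from the vertices, these have $w=\beta\t$, $t_\pm=O(1)$ and $t_\pm'=O(1/\Lambda)$. The aperture $\kappa_0$ may be taken arbitrarily small.

\emph{(b)} If $K_1,\dots,K_n$ are splittings of $V_1,\dots,V_n$ and $\sum_i\Delta(K_i)\le0$, then
\[
\sum_iJ_\a(V_i)\le\sum_i\ \sum_{P\text{ vertex of }K_i}J_\a(V_P).
\]
\end{lemma}
\begin{proof}
(a) Take $\kappa_0$ so small that the sets $Q_e^{\kappa_0}$ are disjoint. For each $P$, Lemma~\ref{lem:cell}(b) gives a pair with straight ends and $\overline G<J_P$. Restrict it to $RD$, with $R$ large and fixed, and translate it to $\Lambda P$. Join the cells by tubes with $t_-$ affine. Let the width pass affinely from $\a\t+e^{-R}$ to $\beta\t$ on a unit interval at each end. By~\eqref{eq:tube}, the tube along $e$ costs at most $(1+\beta\t)(\Lambda|e|-2R)+Ce^{-cR}+o(1)$ as $\Lambda\to\infty$ and $\beta\to\a$. Summing gives (a).

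(b) Perform the same construction on $\Lambda K_i$, with $\beta=\a+\Lambda^{-2}$, keeping the straight ends along the half-lines. The result belongs to $\mathcal A(V_i)$. Since $G_\a\le G_\beta$, it gives $J_\a(V_i)\le\Lambda\Delta(K_i)+\sum_PJ_P$ for large $\Lambda$. Sum over $i$ and let $J_P\downarrow J_\a(V_P)$.
\end{proof}

\section{Equicoercivity and $\Gamma$-liminf}\label{sec:inf}

We may assume that $\phi_\eps$ is smooth, since approximation achieves this while changing $e_\eps$ by less than $\eps^2$ in $L^1$.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We have $\int(1-\phi_\eps)^2\le C\eps$. Apply Lemma~\ref{lem:sharp} with $r=1$, $p_j=x_j$, $\t_j=1$ and $O$ a large disc. We are in the case of equality, so $\supp\mu=\supp\mu'=T$ for some $T\in\T_\a$. If $\a>0$, the masses are bounded by~\eqref{eq:cal}.

Suppose that the masses are bounded, and let $\s$ be a weak-$*$ limit. In a square away from $T$ write $\s_\eps^\perp=\nb v_\eps$. By compactness in $BV$, we may assume $v_\eps\to v$ in $L^1$. Along a subsequence, the energy tends to $0$ on almost every horizontal and vertical section. On such a section $\phi_\eps\ge1/2$ eventually, and the oscillation of $v_\eps$ tends to $0$. So $v$ is constant and $\supp\s\subset T$. The divergence free measure $\s-\s_T$ has a stream function which is constant on the connected set $\R^2\setminus T$. Hence $\s=\s_T$.
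\end{proof}

In the rest of this section $(\s_\eps,\phi_\eps)$ and $T$ are as in Theorem~\ref{thm:inf}. The proof above shows that $T=\supp\mu'$ is determined by the phase fields. We may therefore assume that $\s_\eps$ is the unique minimizer of $\F_\eps(\cdot,\phi_\eps)$. It is then smooth in $\Om$, by elliptic regularity.

\subsection{Skeletons}

Trees $T_\eps$ with terminals $S$ \emph{resolve} a scale $r$ if, for each vertex $P=P_\eps$ and each $R>0$,
\[
\mu_\eps\big(\{x\in B_{Rr}(P):\dist(x,T_\eps)\ge r/R\}\big)=o(r).
\]
They form a \emph{skeleton} if the following conditions hold along a subsequence.
\begin{enumerate}
\item[(i)] The combinatorial type is fixed, and the vertices and the directions of the edges converge. The limit tree, once the vanishing edges are contracted, is $T$. The shortest edge has length $l_\eps\gg\eps$.
\item[(ii)] For some $M\ge1$, $d_{T_\eps}(x,y)\le M|x-y|$ on $T_\eps$.
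\item[(iii)] Every scale with $\liminf r/l_\eps>0$ is resolved.
\item[(iv)] The limits $V_P$ of the stars of $T_\eps$ satisfy $\sum_PJ_\a(V_P)\ge\sum_{P\text{ vertex of }T}J_\a(V_P)$.
\end{enumerate}
The constant sequence $T$ is a skeleton. Moving the branch points of a skeleton by $o(l_\eps)$ gives a skeleton with constant $2M$. Indeed, by (ii), the edgewise affine map between the two trees is $(1+o(1))$-bi-Lipschitz.

Fix a skeleton and let $\kappa_0=1/(2M)$. Let $x\in\overline{Q_e^{\kappa_0}}$ and $y\in\overline{Q_{e'}^{\kappa_0}}$, $e\ne e'$, have projections $x'\in e$ and $y'\in e'$. Then $|x-x'|+|y-y'|\le\kappa_0d_{T_\eps}(x',y')$, so
\begin{equation}\label{eq:sep}
|x-y|\ge\kappa_0\,d_{T_\eps}(x',y').
\end{equation}
In particular the rhombi are disjoint. Let $D_P^\eps$ and $D_P$ be the sets $D$ of Section~\ref{sec:vertex} for the star of $T_\eps$ at $P$ and for its limit. For $r\ll l_\eps$ put
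\[
U_r=\R^2\setminus\bigcup_P(P+rD^\eps_P).
\]
The removed sets are disjoint, and $U_r\cap Q_e^{\kappa_0}=\{\bar s\ge r\}\cap Q_e^{\kappa_0}$. We also set
\[
\Theta=\sum_P\Theta_{V_P}=2\sum_e(1+\a\t_e),\qquad\mathcal N=\a\int_T(\pi+\a\t)\,d\Hh+\frac{\a^2}2\D(T).
\]

From now on $0<\kappa\le\kappa_0/8$. Let $d(x)$ be the distance to the vertices of $T_\eps$, and let $b(x)=\frac12\dist(x,T_\eps)$. A point $x$ is \emph{$\kappa$-bad} if
\[
b(x)\ge\kappa d(x)/4\quad\text{and}\quad\mu_\eps(B_{b(x)}(x))>b(x)/24 .
\]
Define
\[
r_\kappa=r_\kappa(T_\eps)=\sup\big(\{4\eps/\kappa\}\cup\{d(x):x\text{ is $\kappa$-bad}\}\big).
\]
If the points $x_\eps$ are $\kappa$-bad, the scale $d(x_\eps)$ is not resolved. Hence $r_\kappa\ll l_\eps$.

\subsection{The energy away from the vertices}

Define $\psi\in H^1(\R^2)$ by $\nb\psi=(\s_\eps-\s_{T_\eps}*\rho_\eps)^\perp$ and $\psi=0$ outside $\Om$.

\begin{lemma}\label{lem:psi}
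If $r_\kappa<r\ll l_\eps$, then $\psi\to0$ uniformly on $Y=U_r\setminus\bigcup_eQ_e^\kappa$.
\end{lemma}
\begin{proof}
We work in a fixed large disc containing $\overline\Om$. For $x\in Y$ we have $d(x)\ge r$ and $b=b(x)\ge\kappa d(x)/4>\eps$. Thus $\nb\psi=\s^\perp$ in $B_b(x)$, and $x$ is not bad. Some circle centred at $x$, of radius between $b/2$ and $b$, therefore satisfies $\int e_\eps\,d\Hh\le1/12$. On it, both the mean and the oscillation of $(1-\phi)^2$ are at most $1/12$. So $\phi\ge1/2$ there, and by the Cauchy--Schwarz inequality the oscillation of $\psi$ on the circle is at most $C\sqrt\eps$.

Truncating $\psi$ inside the circle to its range on the circle preserves admissibility and does not increase the energy. By uniqueness of the minimizer $\s_\eps$, the oscillation of $\psi$ in $B_{b/2}(x)$ is at most $C\sqrt\eps$.

The set $Y$ is connected, since it is the complement of a thickened tree. It is covered by $C_\kappa|\log\eps|$ of the balls $B_{b/2}(x)$, a bounded number for each dyadic range of $d$. Hence $|\psi|\le C_\kappa\sqrt\eps\,|\log\eps|$ on $Y$.
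\end{proof}

\begin{proposition}\label{prop:outer}
There are constants $C_\kappa$ and $\d_\kappa$, with $\d_\kappa\to0$ as $\kappa\to0$, such that for every scale $r_\kappa<r\ll l_\eps$,
\[
\mu_\eps(U_r)\ge E_{\a_\eps}(T_\eps)-r\Theta-\eps(\mathcal N+\d_\kappa)-C_\kappa\frac{\eps^2}r-o(r).
\]
\end{proposition}
\begin{proof}
\textit{Step 1. A potential.} On $\bigcup Q_e^{\kappa_0}$ let $z_\eps(x)=d_{T_\eps}(x_0,x')$, where $x'$ is the projection of $x$ on the corresponding edge. By~\eqref{eq:sep}, $z_\eps$ has a $2M$-Lipschitz extension to $\R^2$. By (i), $z_\eps\to d_T(x_0,\cdot)$ uniformly on $T$.

Let $\bar u$ be a competitor for $\D(T)$, extended as a Lipschitz function to $\R^2$. For small $\eps$, the rhombi $Q_e^{2\kappa}$ lie within distance $C\kappa$ of $T$. Let $\zeta$ equal $1$ on this neighbourhood and $0$ beyond distance $2C\kappa$, with $|\nb\zeta|\le1/(C\kappa)$. For small $\eps$, the function $u=\zeta z_\eps+(1-\zeta)\bar u$ has a Lipschitz constant depending only on $\bar u$ and $M$. It differs from $\bar u$ on a set of area $O(\kappa)$. Choosing $\bar u$ suitably for each $\kappa$, we get
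\begin{equation}\label{eq:u}
\nb u=\tau_e\ \text{ in }Q_e^{2\kappa},\qquad|\nb u|\le C_\kappa,\qquad\int_\Om|\nb u|^2\le\D(T)+\d'_\kappa,
\end{equation}
where $\d'_\kappa\to0$ as $\kappa\to0$.

\textit{Step 2. Calibration along the edges.} All integrals below are restricted to $U_r$. Let $\omega=(|t|/(\kappa\bar s)-1)_+$ in each $Q_e^{2\kappa}$, and $\omega=1$ elsewhere. Then $\{\omega>0\}\cap U_r\subset Y$ and $\int|\nb\omega|^3\le C_\kappa/r$.

By~\eqref{eq:sep}, the other edges are at distance more than $\eps$ from $U_r\cap Q_e^{2\kappa}$. In this set we therefore have $\s^\perp=\nb v$ with $v=\psi+\t_eH(t)$, where $H=0$ for $t\le-\eps$ and $H=1$ for $t\ge\eps$. Let $\Sigma(v)=\max(-1,\min(1,4v-2))$ and
\[
Z=\lambda v+\Phi(\phi)\Sigma(v).
\]
By~\eqref{eq:cal}, $|\nb Z|\le e_\eps+C\eps$. Where $\omega>0$ we have $\Sigma(v)=\operatorname{sign}t$, by Lemma~\ref{lem:psi} and because $\t_e\ge1$. Integrate $(1-\omega^3)\de_tZ$ by parts in $t$ and sum over the edges. Since $\de_t\omega^3=\nb\omega^3\cdot\nb^\perp u$, we find
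\begin{equation}\label{eq:edges}
\int(1-\omega^3)e_\eps\ge\sum_e\big(2\Phi(1)+\lambda\t_e\big)(|e|-2r)-C\kappa\eps-B+I,
\end{equation}
where
\[
B=\int|\nb\omega^3|(1-\phi)^2,\qquad I=\lambda\int\psi\,\nb\omega^3\cdot\nb^\perp u .
\]
Young's inequality gives $|\nb\omega^3|\le\frac\kappa{4\eps}\omega^3+C_\kappa\eps^2|\nb\omega|^3$. Hence
\begin{equation}\label{eq:B}
B\le\frac\kappa2\int\omega^3e_\eps+C_\kappa\frac{\eps^2}r .
\end{equation}

\textit{Step 3. The flux through the bulk.} Let $f=f(\phi)$ equal $0$ for $\phi\le1-2\kappa$ and $1$ for $\phi\ge1-\kappa$, and be affine in between. Then $|\nb f|\le C_\kappa(1-\phi)|\nb\phi|\le C_\kappa e_\eps$ and $1-f\le C_\kappa(1-\phi)^2$. In $I$ we substitute
\[
\psi\nb\omega^3=\nb(\psi\omega^3f)-\psi\omega^3\nb f+\psi(1-f)\nb\omega^3-\omega^3f\nb\psi
\]
and use Lemma~\ref{lem:psi}. As $\nb^\perp u$ is divergence free, the first term gives an integral on $\de U_r$, which is $o(r)$. The second gives $o(1)\int\omega^3e_\eps$, and the third gives $o(1)B$. For the fourth, $|\nb\psi|=|\s|$ where $\omega>0$, and
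\[
\lambda f|\s||\nb u|\le(1-\kappa)\frac{\phi^2|\s|^2}{2\eps}+\frac{\eps\lambda^2|\nb u|^2}{2(1-2\kappa)^3}1_\Om .
\]
With~\eqref{eq:u} and~\eqref{eq:B} we obtain, for small $\eps$,
\[
B+|I|\le\int\omega^3e_\eps+\frac{\eps\lambda^2(\D(T)+\d'_\kappa)}{2(1-2\kappa)^3}+C_\kappa\frac{\eps^2}r+o(r).
\]
Insert this in~\eqref{eq:edges}. The result follows from~\eqref{eq:line}, (i) and $r>\eps$.
\end{proof}

\subsection{Refinement of a skeleton}\label{sec:refine}

Let $r\ll l_\eps$ be a scale with $r_\kappa=O(r)$, and rescale at each vertex $P$. Use Proposition~\ref{prop:outer} at radius $Rr$, together with~\eqref{eq:bound} and $E_{\a_\eps}(T_\eps)\ge m(\a_\eps)$. It shows that the measures $\hat e\,dy$ are locally bounded, and that after extraction their limits $\mu_P$ satisfy
\[
\sum_P\mu_P(RD_P)\le R\Theta+C\quad\text{for all large }R,
\]
with $C$ independent of $R$. By the coarea formula and Fatou's lemma, for each $\d>0$ there are arbitrarily large $R$ such that $\mu_P(\de(RD_P))=0$ for all $P$ and, along a subsequence,
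\begin{equation}\label{eq:good}
\sum_P\int_{\de(RD_P)}\hat e\,d\Hh\le\Theta+\d .
\end{equation}
We call these radii \emph{$\d$-good}. By Lemma~\ref{lem:psi}, the flux of $\hat\s$ through the $j$-th gate of $RD_P$ tends to $\vartheta_j$. So does the flux through the middle half of this gate. The flux through any arc of $\de(RD_P)$ outside the gates tends to $0$.

\begin{lemma}\label{lem:blow}
Assume in addition that $r\gg\eps$. Then $K_P=\supp\mu_P$ is a splitting of $V_P$, and $\sum_P\Delta(K_P)\le0$. If $r\gg r_\kappa$, then $K_P=V_P$ for all $P$, so the scale $r$ is resolved.
\end{lemma}
\begin{proof}
\textit{Step 1. Comparison with sharp networks.} Since $\eps\ll r$, Proposition~\ref{prop:outer} and~\eqref{eq:bound} show that, up to extraction, $(E_{\a_\eps}(T_\eps)-m(\a_\eps))/r$ has a finite limit $\Delta_0\ge0$, and that for large $R$
\begin{equation}\label{eq:up}
\sum_P\mu_P(RD_P)\le R\Theta-\Delta_0 .
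\end{equation}
Choose a point on each face of each $RD_P$, and call $p$ this collection. Let $c_P(p)$ be the minimum~\eqref{eq:c} for the following data. The root is the point on the incoming face, or the origin if $P=x_0$. The other terminals are the points on the outgoing faces, with weights $\t_j$, and the origin with weight $1$ if $P$ is a sink.

Scale the corresponding optimal trees by $r$ and translate them to the vertices $P$. For each edge $e$ of $T_\eps$, join the two chosen points by a segment. Since $r\ll|e|$, this segment has length $|e|-2Rr+o(r)$. We obtain a continuum containing $S$, so
\[
m(\a_\eps)\le E_{\a_\eps}(T_\eps)-Rr\Theta+r\sum_Pc_P(p)+o(r).
\]
This means that
\begin{equation}\label{eq:low}
\sum_Pc_P(p)\ge R\Theta-\Delta_0\quad\text{for every }p.
\end{equation}

\textit{Step 2. Equality.} Let $R$ be $\frac18$-good. On the curves $\de(RD_P)$ we have $\hat\phi\to1$ and $\hat\phi\hat\s\to0$ in $L^2$. Each gate carries a flux which does not tend to $0$. So it contains points at which $\hat\phi\to0$, and we may assume that they converge. Let $p$ be the collection of the limits.

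Insert~\eqref{eq:cal} in~\eqref{eq:good}. Every neighbourhood of a point of $p$ contributes at least $1-o(1)$ to the variation of $\Phi(\hat\phi)$. Every gate contributes at least $\a\t_j-o(1)$ to $\int\lambda|\hat\s|$. These amounts add up to $\Theta$. A point with $\hat\phi\le1/2$ at a fixed distance from $p$ would add $1/4-o(1)$, which is impossible. Thus, on $\de(RD_P)$ and away from $p$, we have $\hat\phi>1/2$ and $\hat\s\to0$ in $L^2$.

Lemma~\ref{lem:sharp} now applies in $RD_P$ and gives $\mu_P(RD_P)\ge c_P(p)$. By~\eqref{eq:up} and~\eqref{eq:low}, equality holds for every $P$, and $p$ minimizes $\sum_Pc_P$.

\textit{Step 3. Structure of $K_P$.} By the case of equality, $\mu_P\ge\Hh\restr K_P$, and $K_P$ coincides in $RD_P$ with an optimal tree for arbitrarily large $R$. These trees have a bounded number of branch points. They lie in the convex hull of their terminals, so they meet $\de(RD_P)$ only at $p$. Hence $K_P$ has finitely many vertices, and for large good $R$ each point of $p$ is a leaf. Since this point can be moved along its face, minimality forces the edge ending there to be orthogonal to the face. So $K_P$ is a splitting, and $\sum\Delta(K_P)=-\Delta_0\le0$.

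Finally let $r\gg r_\kappa$. For $y\in K_P$ and $a>0$ we have $\mu_P(B_a(y))\ge a$. If $\dist(y,V_P)>\kappa|y|/2$, then $P+ry$ is $\kappa$-bad for small $\eps$, contradicting $r\gg r_\kappa$. Thus $K_P$ lies in cones around the arms which meet only at the origin, and it has one half-line in each cone. It is connected and has no leaf other than possibly the origin. It therefore contains the origin and has no branch point elsewhere. Hence $K_P=V_P$.
\end{proof}

\begin{proposition}\label{prop:skel}
There is a skeleton such that $r_\kappa=O(\eps)$ for every $\kappa$.
\end{proposition}
\begin{proof}
A skeleton has at most $2N$ vertices. Let $T^0_\eps$ have the largest possible number, among all skeletons along all subsequences. Fix $M$ equal to twice its constant in (ii), and let $\kappa=\kappa_0/8$. Put $\varpi=(r_\kappa(T_\eps^0)/l_\eps)^{1/2}$, which tends to $0$.

Among the configurations $T'$ obtained by moving the branch points of $T_\eps^0$, choose $T_\eps$ which minimizes
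\begin{equation}\label{eq:pen}
r_\kappa(T')+\varpi\,|T'-T^0_\eps|
\end{equation}
up to an error $\eps$. Here $|T'-T_\eps^0|$ is the largest displacement. Comparison with $T_\eps^0$ gives $|T_\eps-T_\eps^0|\le2\varpi l_\eps$. So $T_\eps$ is a skeleton with constant $M$.

Suppose that $r:=r_\kappa(T_\eps)\gg\eps$ along a subsequence, and apply Lemma~\ref{lem:blow} at this scale. Build $T'_\eps$ as follows. Replace each vertex $P$ by the vertices and bounded edges of $P+rK_P$. Replace each edge of $T_\eps$ by the segment joining the origins of the two corresponding half-lines. We check that $T'_\eps$ is a skeleton.

Condition (i) is clear, and all edges have length at least $cr$. Condition (iv) follows from Lemma~\ref{lem:glue}(b).

For (ii), the natural map $T'_\eps\to T_\eps$ changes positions and intrinsic distances by $O(r)$. So $d_{T'_\eps}(x,y)\le M|x-y|+Cr$. Condition (ii) could therefore fail only for points on different edges at intrinsic distance $O(r)$. Such points lie within $O(r)$ of the same vertex $P$. There the rescaled edges converge, together with their directions, to the edges of $K_P$. These meet only at common endpoints and at positive angles. Thus (ii) holds, and in particular $T'_\eps$ is embedded.

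For (iii), we show that $T'_\eps$ resolves every scale $r'$ with $\liminf r'/r>0$. If $r'$ is comparable to $r$, this holds because $K_P=\supp\mu_P$. If $r'\gg r$, then $T'_\eps$ and $T_\eps$ differ by $o(r')$. Moreover $T_\eps$ resolves $r'$, by Lemma~\ref{lem:blow} if $r'\ll l_\eps$, and by (iii) otherwise. This proves the claim, and it also shows that $r_\kappa(T'_\eps)=o(r)$.

By maximality, $T_\eps'$ has no more vertices than $T_\eps$. So it is obtained from $T_\eps$ by moving branch points by $O(r)$. It then lowers~\eqref{eq:pen} by $r-o(r)\gg\eps$, a contradiction.

Thus $r_{\kappa_0/8}(T_\eps)=O(\eps)$. By Lemma~\ref{lem:blow} and (iii), every scale $r\gg\eps$ is resolved. This gives $r_\kappa=O(\eps)$ for every $\kappa$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
It suffices to prove the inequality along a subsequence of any given subsequence. Take the skeleton of Proposition~\ref{prop:skel}, and let $\mu_P$ be the measures of Section~\ref{sec:refine} for $r=\eps$. By Proposition~\ref{prop:outer}, for each $\kappa$ and all large $R$,
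\begin{equation}\label{eq:final}
\liminf\frac{\F_\eps(\s_\eps,\phi_\eps)-E_{\a_\eps}(T_\eps)}\eps\ge\sum_P\mu_P(RD_P)-R\Theta-\mathcal N-\d_\kappa-\frac{C_\kappa}R .
\end{equation}
We record for later use that, along our subsequence,
\begin{equation}\label{eq:rate}
\F_\eps(\s_\eps,\phi_\eps)\ge m(\a_\eps)-C\eps .
\end{equation}

Let $\d$ be small and let $R$ be a large $\d$-good radius. We claim that there are cells of size $R$ for the stars $V_P$, with energies at most $\mu_P(RD_P)+\d$ and excesses satisfying $\sum_PX_P\le2\d$.

By~\eqref{eq:resc} and~\eqref{eq:good}, we may assume that $\hat\phi\rightharpoonup\phi$ in $H^1(RD_P)$ and in $H^1(\de(RD_P))$. The convergence on the boundary is then uniform. Moreover $\hat\phi\hat\s\to0$ in $L^2$, both in $RD_P$ and on its boundary.

\textit{Step 1. The claim for $\a>0$.} Since $\hat\phi\ge\eta$, the first term of $\hat e$ is at least $\a_\eps^2|\hat\s|^2/2$. So $\hat\s$ and its normal trace subconverge weakly in $L^2$. The constraints $\phi\s=0$ and $\phi\s_\nu=0$ follow from the strong convergence of $\hat\phi$. The conditions on the fluxes were noted after~\eqref{eq:good}. The limit is thus a cell, and the claim follows by lower semicontinuity.

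\textit{Step 2. The claim for $\a=0$.} Now $\hat\s$ need not be bounded, and we construct a new field. The fluxes force $\phi$ to vanish somewhere in the closed middle half of each gate, and there are $\Theta$ gates in all. By~\eqref{eq:good}, each boundary arc of length $\kappa_0R/10$ contains a point where $(1-\phi)^2\le C/R$. The boundary energy bounds the variation of $(1-\phi)^2/2$. So each of these zeros costs at least $1-C/R$, and a point outside the gates with $\phi\le1/2$ would cost a further $1/4-C/R$. Hence, for small $\eps$, $\hat\phi>1/2$ on $\de(RD_P)$ outside the gates.

Fix $P$ and write $q=q_{V_P}$. Testing $\nb\cdot\hat\s=q\rho$ with $\hat\phi^2$ times a cut-off function gives $q\int\rho\hat\phi^2\to0$. So $\phi=0$ on the disc $\{\rho>0\}$ if $q\ne0$.

Fix a small $a>0$. We have $\int_{RD_P\cap\{\hat\phi>a/2\}}|\hat\s||\nb\hat\phi|\to0$. By the coarea formula there is $a_\eps\in(a/2,a)$, a regular value of $\hat\phi$ and of its trace, such that the integral of $|\hat\s|$ on $RD_P\cap\{\hat\phi=a_\eps\}$ tends to $0$. Let $Z_\eps=\overline{RD_P}\cap\{\hat\phi<a_\eps\}$.

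Consider the graph whose nodes are the gates, with charges $\vartheta_j$, and, if $q\ne0$, the disc $\{\rho>0\}$, with charge $-q$. Two nodes are adjacent if one component of $Z_\eps$ meets both. For a component of the graph, apply the divergence theorem on the union of the components of $Z_\eps$ which meet its nodes. The flux through the level curve tends to $0$. So do the integral of $|\hat\s|$ on the gates outside $Z_\eps$ and the mass of $q\rho$ outside $Z_\eps$. The charges are integers, so for small $\eps$ those of each component add up to $0$. Exactly one node has negative charge, and none has charge $0$. Thus the graph is connected.

We can therefore route the prescribed fluxes along polygonal paths in $Z_\eps$ which cross the gates orthogonally. Mollify these paths, and distribute the source by solving a Neumann problem in the disc if $q\neq0$. We obtain an $L^2$ field which forms a cell together with
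\[
\phi^\sharp=\frac{(\min(\phi,\hat\phi)-a)_+}{1-a}.
\]
As $\a=0$, only the phase field contributes to the energy and to the excess. The energies of $\min(\phi,\hat\phi)$ and $\max(\phi,\hat\phi)$ add up to those of $\phi$ and $\hat\phi$, and $\max(\phi,\hat\phi)\rightharpoonup\phi$. So the energy of $\min(\phi,\hat\phi)$ exceeds that of $\hat\phi$ by at most $o(1)$. The truncation multiplies it by at most $(1-a)^{-2}$. Both facts hold in $RD_P$ and on its boundary. Taking $a$ and then $\eps$ small proves the claim.

\textit{Step 3. Conclusion.} By Lemma~\ref{lem:cell}(a), $X_P\ge-1/R$ for all $P$. Hence $X_P\le3\d$ if $R$ is large, and the same lemma gives
\[
\sum_PJ_\a(V_P)\le\sum_P\mu_P(RD_P)-R\Theta+C\sqrt\d .
\]
Insert this in~\eqref{eq:final}. Let $R\to\infty$ through $\d$-good radii, then $\d\to0$ and $\kappa\to0$. By (iv), the left-hand side of~\eqref{eq:final} is at least $W_\a(T)$. Finally $L(T_\eps)\to L(T)$, so
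\[
E_{\a_\eps}(T_\eps)\ge m(\a)+(\a_\eps-\a)L(T_\eps)=E_{\a_\eps}(T)-o(|\a_\eps-\a|).\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:sup}

\subsection{A uniform estimate}
The next lemma is a quantitative form of the construction in~\cite{CFM}. It must be uniform in the tree, whose edges may be short.

\begin{lemma}\label{lem:crude}
If $0<\eta\le A\eps$ and $\eps$ is small, then $\min\F_\eps\le m(\eta/\eps)+C\eps$, where $C$ depends only on $A$, $\Om$, $S$ and $\rho$.
\end{lemma}
\begin{proof}
Let $T\in\T_{\a_\eps}$. Let $R_e$ be the rectangle with axis $e$ and width $\eta\t_e$, and let $\s^0=\eta^{-1}\sum_e\tau_e1_{R_e}$.

Suppose that $R_e\cap R_{e'}$, $e\ne e'$, has diameter $d$. Then $e$ and $e'$ contain segments of length at least $d-C\eps$ whose endpoints are $C\eps$-close. Delete one of them and join its endpoints to those of the other. This changes $E_{\a_\eps}$ by at most $-d+C\eps$. By optimality $d\le C\eps$, and so
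\[
\frac{\eta^2}{2\eps}\int|\s^0|^2\le\frac{\a_\eps}2L(T)+C\eps .
\]
At an end $P$ of $e$, the divergence of $\eta^{-1}\tau_e1_{R_e}$ is a mass $\pm\t_e$ spread on a segment of length $\eta\t_e$. We turn it into $\pm\t_e\rho_\eps(\cdot-P)$ by solving a Neumann problem in $B_{C\eps}(P)$. By scaling and the trace inequality, the correction has squared $L^2$ norm at most $C/\a_\eps$. The same bound holds for $\s^0$ in this ball. The additional cost is therefore at most $C\eta$.

Let $Z$ be the union of the rectangles and balls. Let $\zeta\in C_c^\infty(\Om,[0,1])$ equal $1$ near the convex hull of $S$, and set $\phi=\max(\eta,1-\zeta e^{-\dist(\cdot,Z)/\eps})$. Each convex piece $Z'$ of $Z$ contributes at most $|Z'|/(2\eps)+\Hh(\de Z')/2+C\eps$ to the last two terms of the energy. The sum is at most $\frac{\a_\eps}2L(T)+\Hh(T)+C\eps$.
\end{proof}

\subsection{Construction of a recovery sequence}

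\begin{proof}[Proof of Theorem~\ref{thm:sup}]
\textit{Step 1. Vertices and cores.} Fix $J_P>J_\a(V_P)$. Take the pair of Lemma~\ref{lem:glue}(a) with $\Lambda=1/\eps$ and $\beta=\a_\eps$, and with $\kappa_0$ so small that the rhombi of $T$ lie in $\Om$. In the original variables it becomes a pair $(\s^0,\phi^0)$ with the required divergence. It satisfies $\phi^0\s^0=0$, $\s^0\wk\s_T$ and
\[
F^0:=\int\frac{\eta^2|\s^0|^2}{2\eps}+\frac\eps2|\nb\phi^0|^2+\frac{(1-\phi^0)^2}{2\eps}\le E_{\a_\eps}(T)+\eps\sum_PJ_P .
\]
Let $c=\sqrt{1-\eta^2}$ and $\phi=\sqrt{\eta^2+c^2(\phi^0)^2}$. The pair $(\s^0,\phi)$ is admissible. We have $\phi=\eta$ on $\{\phi^0=0\}$, $\phi^0\le\phi\le1$ and $|\nb\phi|\le|\nb\phi^0|$. Thus $\F_\eps(\s^0,\phi)\le F^0$, which is all we need if $\a=0$.

In Steps 2 and 3 we assume $\a>0$. The cores have area $\eta L(T)+O(\eps^2)$, so
\begin{equation}\label{eq:pot}
\int\frac{(1-\phi)^2}{2\eps}\le\int\frac{(1-\phi^0)^2}{2\eps}-\eps\a^2L(T)+o(\eps).
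\end{equation}

\textit{Step 2. Correction of the flux.} Let $h$ be smooth on $\R^2\setminus T$ and up to each side of each edge. Assume that it vanishes near the vertices and outside a compact subset of $\Om$. Near an edge, let $h^\pm$ be smooth extensions of its restrictions to $\{\pm t>0\}$, and write $[h]=h^+-h^-$ on $T$. Let $0\le\zeta\le1$ be smooth and compactly supported in the union of the rhombi. Set
\[
A(z)=\arctan(c/\eta)-\arctan(cz/\eta).
\]
Then $A(0)\to\pi/2$, $A(\phi^0)\to0$ almost everywhere, and
\begin{equation}\label{eq:iso}
\phi^2A'(\phi^0)=-c\eta,\qquad|\nb\phi|^2+\phi^2|\nb A(\phi^0)|^2=c^2|\nb\phi^0|^2 .
\end{equation}
Define $k=h^\pm\mp\zeta A(\phi^0)$ on the two sides of each core, and $k=h$ outside the rhombi. In the cores let $k$ be the affine interpolation in $t$. Thus $k$ vanishes near the vertices. The field given by $\s^\perp=(\s^0)^\perp+\eps\nb k$ is admissible. Since $\nb k$ is bounded in $L^1$, we have $\s\wk\s_T$.

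Outside the cores and the cells, $\s^0=0$, and~\eqref{eq:iso} gives
\[
\frac{\phi^2|\s|^2}{2\eps}+\frac\eps2|\nb\phi|^2\le\frac\eps2|\nb\phi^0|^2+C\eps\eta|\nb\phi^0|+\frac\eps2\big|\nb h^\pm\mp A(\phi^0)\nb\zeta\big|^2 .
\]
The integral of the last two terms is $\frac\eps2\int|\nb h|^2+o(\eps)$.

In a core, away from the vertices, the width is $\eta\t$ and $\phi=\eta$. The stream function $v$ of the tube and the correction satisfy
\[
\de_tv=\frac1\eta,\qquad\de_tk=\frac{[h]-\pi\zeta+o(1)}{\eta\t},\qquad\de_sv=O(1),\qquad\de_sk=O(1).
\]
The correction therefore changes the energy of the core, per unit length, by
\[
\frac{\eta^2}{2\eps}\int_{t_-}^{t_+}\big(2\eps\nb v\cdot\nb k+\eps^2|\nb k|^2\big)\,dt=\eps\a([h]-\pi\zeta)+o(\eps).
\]
Together with~\eqref{eq:pot}, this yields
\begin{equation}\label{eq:rec}
\F_\eps(\s,\phi)\le F^0+\eps\Big(\frac12\int_{\Om\setminus T}|\nb h|^2+\a\int_T[h]\,d\Hh-\a\int_T(\pi\zeta+\a\t)\,d\Hh\Big)+o(\eps).
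\end{equation}

\textit{Step 3. Choice of $h$.} Let $u_T$ minimize the Dirichlet integral in the $H^1(\Om)$-closure of the competitors for $\D(T)$. The field $1_\Om\nb u_T$ is divergence free in $\R^2\setminus T$ and vanishes near infinity. Since $T$ is a tree, there is $h_T\in H^1(\R^2\setminus T)$, vanishing outside $\Om$, with $\nb h_T=\a\nb^\perp u_T$ in $\Om\setminus T$.

Locally, $\R^2\setminus T$ is a finite union of sectors. By truncation, logarithmic cut-off at the vertices and mollification, $h_T$ is a limit in $H^1(\R^2\setminus T)$ of functions $h$ as in Step 2. For such $h$, integration by parts against a competitor for $\D(T)$, whose derivative along $T$ is $1$, gives in the limit
\[
\int_T[h]\,d\Hh=-\int_{\Om\setminus T}\nb h\cdot\nb^\perp u_T .
\]
As $h\to h_T$, the sum of the first two terms in the bracket of~\eqref{eq:rec} therefore tends to $-\frac{\a^2}2\D(T)$.

\textit{Step 4. Conclusion.} Let $\zeta\to1$ almost everywhere on $T$, and $J_P\downarrow J_\a(V_P)$. For every $\a\ge0$, a diagonal argument gives pairs converging to $(\s_T,1)$ with
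\[
\limsup\frac{\F_\eps(\s_\eps,\phi_\eps)-E_{\a_\eps}(T)}\eps\le W_\a(T)<\infty .
\]
It remains to exclude $W_\a(T)=-\infty$. Take $\a_\eps=\a+\eps^2$, so that $E_{\a_\eps}(T)=m(\a_\eps)+O(\eps^2)$. The pairs just constructed satisfy~\eqref{eq:bound}. By Theorem~\ref{thm:comp}, they satisfy~\eqref{eq:rate} along a subsequence. Hence $W_\a(T)>-\infty$.
\end{proof}

\section{Minimum Values}\label{sec:min}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
For small $\eps$, minimizers of $\F_\eps$ exist by the direct method, since $\eta>0$. They satisfy~\eqref{eq:bound} by Lemma~\ref{lem:crude}, which is the upper bound in (a). If the lower bound failed, we could find $\eps\to0$ and $\a_\eps\to\a\in[0,A]$ with $(\min\F_\eps-m(\a_\eps))/\eps\to-\infty$. This contradicts Theorem~\ref{thm:comp} and~\eqref{eq:rate}.

The finiteness of $W_\a$ was proved in Section~\ref{sec:sup}. For $T\in\T_\a$ we have $E_{\a_\eps}(T)=m(\a)+(\a_\eps-\a)L(T)$. The upper bound in (b) follows from Theorem~\ref{thm:sup}, applied to each of the finitely many optimal trees. The lower bound follows from Theorems~\ref{thm:comp} and~\ref{thm:inf}, applied to minimizers.

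Under the assumption of the corollary, $m(\a_\eps)=m(\a)+O(\eps)$. So every sequence along which $(\F_\eps-m(\a))/\eps$ is bounded above satisfies~\eqref{eq:bound}. The corollary then follows from Theorems~\ref{thm:inf}, \ref{thm:sup} and~\ref{thm:comp}.
\end{proof}

\begin{remark}[Optimality of the rate]\label{rem:sharp}
Take $\eta=\a\eps+\eps^3$. Then $(\min\F_\eps-m(\a_\eps))/\eps\to\min_{\T_\a}W_\a$.

If $\a>0$, dilate $\Om$ and $S$ by a factor $\Lambda$. The three terms of~\eqref{eq:W} are multiplied by $1$, $\Lambda$ and $\Lambda^2$, so the limit is negative for large $\Lambda$.

If $\a=0$, take $N=1$, so that both stars have a single arm. Let $r_0$ be the radius of $\{\rho>0\}$. For a pair in $\mathcal A(V)$, almost every line $\{y\cdot\tau=s\}$ with $s>-r_0$ carries a nonzero flux. So $\phi$ vanishes somewhere on this line, whose energy is then at least $1$. Hence $J_0(V)\ge r_0$, and the limit is at least $2r_0>0$.
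\end{remark}

\begin{thebibliography}{99}
\bibitem{AG} N.~D. Alikakos, Z. Geng, \emph{On the triple junction problem on the plane without symmetry hypotheses}, arXiv:2210.17134.
\bibitem{AB} G. Anzellotti, S. Baldo, \emph{Asymptotic development by $\Gamma$-convergence}, Appl. Math. Optim. 27 (1993).
\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.
\bibitem{BOO} M. Bonafini, G. Orlandi, \'E. Oudet, \emph{Variational approximation of functionals defined on 1-dimensional connected sets: the planar case}, SIAM J. Math. Anal. 50 (2018).
\bibitem{BLM} M. Bonnivard, A. Lemenant, V. Millot, \emph{On a phase field approximation of the planar Steiner problem: existence, regularity, and asymptotic of minimizers}, Interfaces Free Bound. 20 (2018).
\bibitem{BLS} M. Bonnivard, A. Lemenant, F. Santambrogio, \emph{Approximation of length minimization problems among compact connected sets}, SIAM J. Math. Anal. 47 (2015).
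\bibitem{CFM} A. Chambolle, L. Ferrari, B. Merlet, \emph{A simple phase-field approximation of the Steiner problem in dimension two}, arXiv:1609.00519; published version in Adv. Calc. Var. 12 (2019).
\bibitem{CFM2} A. Chambolle, L. Ferrari, B. Merlet, \emph{Variational approximation of size-mass energies for $k$-dimensional currents}, arXiv:1710.08808.
\bibitem{FRW} L. Ferrari, C. Rossmanith, B. Wirth, \emph{Phase field approximations of branched transportation problems}, arXiv:1805.11399.
\bibitem{G} Z. Geng, \emph{Rigidity results for a triple junction solution of Allen--Cahn system}, arXiv:2412.02954.
\bibitem{LM} G. Leoni, R. Murray, \emph{Second-order $\Gamma$-limit for the Cahn--Hilliard functional}, Arch. Ration. Mech. Anal. 219 (2016).
\bibitem{MM} L. Modica, S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977).
\bibitem{OS} \'E. Oudet, F. Santambrogio, \emph{A Modica--Mortola approximation for branched transport and applications}, Arch. Ration. Mech. Anal. 201 (2011).
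\bibitem{SS} \'E. Sandier, P. Sternberg, \emph{Allen--Cahn solutions with triple junction structure at infinity}, arXiv:2305.13474.
\bibitem{V} M.~G. Volz, M. Brazil, C.~J. Ras, K.~J. Swanepoel, D.~A. Thomas, \emph{The Gilbert arborescence problem}, arXiv:0909.4270.
\bibitem{W} B. Wirth, \emph{Phase field models for two-dimensional branched transportation problems}, arXiv:1805.05141.
\end{thebibliography}

\end{document}
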